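# Proof of the Dimerized Phase and of the Dimer-Quadrupolar Transition in Coupled S=1 Chains with Biquadratic Interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quasi-one-dimensional $S=1$ Heisenberg model with a biquadratic term is studied rigorously at zero temperature. For $-0.6475\pi<\theta\le-\pi/2$ and sufficiently weak inter-chain coupling, on the square lattice and in higher dimensions, the ground state has columnar dimer order and exponentially decaying spin and quadrupole correlations. This range contains both angles at which the transition was simulated. On the cubic lattice, for $-0.6475\pi<\theta<-0.6145\pi$, it follows that the inter-chain coupling drives the system from this phase into a spin nematic. The order of the transition is not determined.

---

A strong biquadratic exchange allows $S=1$ spins to order without a magnetic moment, either by pairing into singlets or by developing a quadrupole moment. Such couplings are expected for sodium atoms in an optical lattice [1]. Harada, Kawashima and Troyer [2] simulated an array of chains and found a dimerized phase that gives way to nematic or Néel order at an inter-chain coupling of about $0.1$. Their data suggested an unconventional continuous transition, for which Grover and Senthil proposed a field theory [3].

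In this Letter we prove that the dimerized phase of the array exists throughout an explicit range of interactions. In three dimensions this also establishes the dimer-quadrupolar transition.

The model is defined on a periodic hypercubic lattice of side $L$ in $d$ dimensions:
$$H=\sum_{\langle \mathbf r\mathbf r'\rangle}J_{\mathbf r\mathbf r'}\left[\cos\theta\;\mathbf S_{\mathbf r}\cdot\mathbf S_{\mathbf r'}+\sin\theta\;(\mathbf S_{\mathbf r}\cdot\mathbf S_{\mathbf r'})^2\right].\tag{1}$$
Here $J=1$ along the chains (direction $\mathbf e$, coordinate $x$) and $J=\lambda$ between them. The ground state is the limit $\beta\to\infty$ of the Gibbs state, with energy $E_0$. We detect dimerization with a local operator centered on a bond,
$$O_{\mathbf r}=\prod_{i=0}^{n_0-1}e^{i\pi S^x_{\mathbf r-i\mathbf e}}\prod_{i=1}^{n_0}e^{i\pi S^z_{\mathbf r+i\mathbf e}}.\tag{2}$$

**Theorem.** *Let $d\ge2$ and $-\pi+\arctan2<\theta\le-\pi/2$. There are $\lambda_0,c,C>0$ and integers $n_0,L_0$ such that the following holds for $0<\lambda<\lambda_0$ and large multiples $L$ of $L_0$.*

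*(a) For traceless single-site operators $V,V'$ of norm one and $t\ge0$,*
$$|\langle V_{\mathbf 0}\,e^{-t(H-E_0)}V'_{\mathbf r}\rangle|\le Ce^{-c(|\mathbf r|+t)}.$$

*(b) The dimer order is columnar:*
$$\liminf_{L\to\infty}\Big\langle\Big(L^{-d}\sum_{\mathbf r}(-1)^xO_{\mathbf r}\Big)^2\Big\rangle\ge c.$$

Part (a) covers all spin and quadrupole components. The range includes $\theta=-\pi/2$ and $\theta=-0.55\pi$, the two cases of Ref. [2].

Tanaka, Tanaka and Idogaki [4] proved ferroquadrupolar long-range order in the ground state on the cubic lattice at $\lambda=1$, for $2\le\tan\theta<2.66$ with $\cos\theta,\sin\theta<0$. That range overlaps ours.

**Corollary.** *For $d=3$ and $2<\tan\theta<2.66$ in this quadrant, the ground state is dimerized without quadrupolar order for $0<\lambda<\lambda_0$, and has quadrupolar order at $\lambda=1$. A quantum phase transition therefore occurs in $[\lambda_0,1]$.*

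For $S=1$, the closest published proof of dimerization treats a single chain at $\theta=-\pi/2$ [5]. It uses the planar random-cluster model, which is unavailable once loops cross. Results away from that point require a large number of states per site [6,7]. Our general plan, to show that a stiffness vanishes and deduce that long loops are rare, follows recent work on classical $O(n)$ models [8]. The stiffness argument here is different and uses the neutral state of the spin.

Our method is the loop representation [9,10]. In the Cartesian basis $e_1,e_2,e_3$ one has $\mathbf S\cdot\mathbf S'=T-B$ and $(\mathbf S\cdot\mathbf S')^2=1+B$, where $T$ exchanges the spins and $B=\sum_{a,b}|aa\rangle\langle bb|$. Up to a constant and a positive factor,
$$H=-\sum J\,[uT+(1-u)B],\qquad u=\cot\theta\in[0,\tfrac12).\tag{3}$$

Expanding $e^{-\beta H}$ places *links* on the bonds: crosses with weight $uJ\,dt$ and double bars with weight $(1-u)J\,dt$. They join the world lines into loops, each of weight 3. A link changes the number of loops by at most one, so the links are dominated by a Poisson process of rate $3J$. A *strand* of a region is a connected piece of a loop inside it, and is *open* if it is not a whole loop.

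Observables may insert matrices on strands, in which case the weight 3 becomes the trace of their product. In the basis $e_\pm=(e_1\pm ie_2)/\sqrt2$, $e_0=e_3$, each oriented loop carries an independent uniform charge $\xi\in\{0,\pm1\}$. Then $S^z=\xi$ where the loop runs upward and $S^z=-\xi$ where it runs downward.

For $u<1/2$ we can write $uT+(1-u)B=\sum_iA_i\otimes A_i$ with real $A_i$ spanning all $3\times3$ matrices. The measure is therefore reflection positive in time and in planes between sites [10]. Tile space-time by congruent boxes, an even number in each direction. Observables in distinct boxes obey the chessboard estimate [11],
$$\Big|\Big\langle\prod_iF_i\Big\rangle\Big|\le\prod_i\|F_i\|_\square.\tag{4}$$
Here $\|F\|_\square$ is the $n$-th root of the expectation of $F$ reflected into all $n$ boxes. It is a seminorm, unchanged by a common rotation of the inserted matrices. The $F_i$ may depend on the times of links through the walls. We take the upper limit $\beta\to\infty$ in these norms.

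We first look at a single ring. Its length $L$ is divisible by as high a power of 6 as required, and $r,w$ denote numbers of the form $6\cdot3^j$.

Let $H(A)$ be $H$ with each matrix element that moves charge $q$ across bond $b$ multiplied by $e^{qA_b}$. For bounded $A$, its Hermitian part differs from $H$ by at most $C\sum A_b^2$. Since $1-2u>0$, Gaussian domination [12] applies to the $S^zS^z$ coupling and gives
$$\operatorname{Re}H(A)-\sum_x(g_{x-1}+g_x)S^z_x\ge E_0-C\sum(g^2+A^2).\tag{5}$$
Consider a one-form $A$ with bond components $A_b(t)$ and time component $g_{x-1}(t)+g_x(t)$. By (5), its flux $W(A)=\sum_\gamma\xi_\gamma\oint_\gamma A$ satisfies
$$\langle e^{W(A)}\rangle\le3^L\exp\Big(C\int dt\sum(g^2+A_b^2)\Big).\tag{6}$$

Let $E_M$ be the lowest energy with total $S^z=M$, and put
$$p_L(\mu)=L^{-1}\max_M(\mu M-E_M+E_0),\qquad p=\limsup_Lp_L.$$
By (5), $p_L(\mu)\le C\mu^2$. The next lemma turns such bounds into bounds on strands.

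**Lemma 1.** *Let $N$ count the strands crossing a strip. Put $a_r(\kappa)=L^{-1}\ln\|e^{\kappa N}\|_\square$ for a strip of duration $r$, and $a'_r(\kappa)=\beta^{-1}\ln\|e^{\kappa N}\|_\square$ for a strip of $r$ sites. For each $\kappa>0$, both $ra_r$ and $ra'_r$ are uniformly bounded. If $p(\mu)=o(\mu^2)$, then $r\limsup_La_r(\kappa)\to0$.*

*Proof.* Divide each strip of thickness $3r$ into three. On every strand crossing an outer third, insert $vv^{\mathsf T}$, where $v=e_++e_-+e_0$. All entries of this matrix equal one in the charge basis.

Given any assignment of charges, the insertions let us reset each of the $N$ long strands to charge $+1$ between its first and last outer crossings. This map is injective, and the charge flowing through the middle third becomes $N$. All other terms are nonnegative. Hence $e^{\kappa N}$ is dominated by the insertions times the exponential of $\kappa$ times that flux.

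The vector $v=\sqrt2e_1+e_3$ is real. A rotation turns $vv^{\mathsf T}$ into $3e_1e_1^{\mathsf T}$, so the insertions in one third have norm at most $\|3^N\|_\square$. Now (4) gives
$$a_{3r}(\kappa)\le2a_r(\ln3)+r\,p_L(\kappa/r).\tag{7}$$
For $a'$, spread the flux over the $r-1$ interior bonds and use (6). The last term becomes $C_\kappa/r$.

Both functions are convex and vanish at $\kappa=0$. Taking $\kappa=12\ln3$, the quantity $z_r=ra_r(\ln3)$ obeys
$$z_{3r}\le\tfrac12z_r+\tfrac14r^2p_L(\kappa/r),$$
and similarly for $a'$. The starting values are bounded by Poisson domination. Iteration and (7) prove the claims. ∎

Divide space-time into *cells* of $w$ sites and duration $r$. For a cell $U$, let $U^+$ be the $3\times3$ block around it, and let $N_U$ count the open strands of $U^+$ that meet $U$. Each such strand crosses one of the four strips bordering $U$. Using the blocks as boxes, the Schwarz inequality gives
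$$\ln\|e^{\kappa N_U}\|_\square\le\tfrac92\,[\,w\,a_r(2\kappa)+r\,a'_w(2\kappa)\,].\tag{8}$$
This is bounded when $w=r$, which we assume until the return to coupled chains.

Let $Y_{UU'}$ count the pairs of such strands, one for $U$ and one for $U'$, that lie on the same loop. The following is a version of the McBryan–Spencer bound [13].

**Lemma 2.** *There is $\alpha\in(0,1)$ such that, if $2j$ cells are centers of blocks of one tiling and are at mutual distances at least $nr$, then*
$$\Big\langle\prod_{i\le j}Y_{U_iU_i'}\Big\rangle\le e^{o(\beta)}(Cn^{-\alpha})^j.$$

*Proof.* Let $G_U$ be the sum, over the strands counted by $N_U$, of the insertion $q=e_1e_1^{\mathsf T}-e_2e_2^{\mathsf T}$. A loop with insertions acquires the factor $2/3$ or $0$, according as their number is even or odd. The product of the $Y$'s is therefore bounded in expectation by $(3/2)^j\langle\prod G_U\rangle$.

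Write $q=q_++q_-$ with $q_\pm=e_\pm e_\pm^{\mathsf T}$, which carry charge $\pm2$. Each is a combination of $q$ and a rotated copy. Thus the corresponding sums satisfy $\|G_U^\pm\|_\square\le\|N_U\|_\square\le C$.

Choose a function $\vartheta$ equal to $\pm\alpha\ln n$ on each $U^+$, falling logarithmically to zero within distance $nr/3$. Take it constant on pairs of sites and across the walls, so that (6) applies and $W(d\vartheta)$ is a sum over boxes. With suitable signs, charge conservation gives
$$\Big\langle\prod G_U^\pm\Big\rangle=n^{-4\alpha j}\Big\langle e^{W(d\vartheta)}\prod G_U^\pm\Big\rangle.$$
By (6), a box at distance $ir$ from the nearest $U$ has norm at most $e^{C\alpha^2/i^2}$. So (4) bounds the last expectation by $(Cn^{C\alpha^2})^{2j}$. Take $\alpha$ small. ∎

We next prove the central fact, that the uniform susceptibility vanishes.

**Proposition.** $p(\mu)=o(\mu^2)$ *as* $\mu\downarrow0$.

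Suppose not. Then there are $\delta>0$, $\mu_k\to0$ and lengths $L_k$, with $\mu_kL_k\to\infty$, such that $p_{L_k}(\mu_k)\ge2\delta\mu_k^2$. Let $M$ be the largest even integer maximizing $\mu_kM-E_M$ among even integers. Put $m=M/L$ and $e=(E_M-E_0)/L$. Since $E_M$ increases with $M\ge0$, for large $k$ we have
$$m\ge\delta\mu,\qquad e\le\mu m\to0,\qquad E_{M+2}>E_M.$$

Choose a nonnegative, translation-invariant, normalized ground vector $\Psi$ in this sector. Placing $\Psi$ at both ends of a time interval defines a stationary reversible Markov process $P_k$ of links and spin configurations $\mathbf s_t$. Its semigroup is $e^{-t(H-E_M)}$.

The number of strands crossing a time interval $T$ is even and at least $M$. If it exceeds $M$, then $M+2$ strands can be given charge $+1$. Such configurations therefore have weight at most $C_Le^{-T(E_{M+2}-E_M)}$. Almost surely, then, there are exactly $M$ infinite *lines*, all of charge $+1$, and the remaining loops are closed and uniformly charged.

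Since $\Psi\le1$ and a time interval has $L$ open strands, every function $F\ge0$ of the links in $[0,\beta]$ satisfies
$$\mathbb E_kF\le9^Le^{\beta eL}\langle F\rangle.\tag{9}$$
The $n$-point densities of links are at most $3^n$. Along a subsequence, $P_k$ therefore converges on local functions to a translation-invariant measure, with expectation $\mathbb E$.

Suppose products of $j$ sparse translates $F_i$ of a local function have expectation at most $e^{o(\beta)}h^j$. Apply (9) and Jensen's inequality to $\prod(1+\varepsilon F_i)$. Letting $\beta\to\infty$, $k\to\infty$ and $\varepsilon\to0$ gives $\mathbb EF\le h$. Thus, for cells of one tiling,
$$\mathbb EN_U^2\le C,\qquad\mathbb EY_{UU'}\le C(1+|U-U'|/r)^{-\alpha}.\tag{10}$$
Jensen's inequality applied directly to Lemma 1 also shows that a rectangle of $w$ sites and duration $h$ is crossed horizontally with probability at most $Ch/w$.

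All loops are finite in the limit. To see this, take $n$ cells of size 6 from one tiling, all inside a large cell $U$, and let $I$ of them meet an infinite path. Then $I^2\le N_U\sum Y$, the sum running over pairs of these cells. By (10), $(\mathbb EI)^2=o(n^2)$, so each cell meets such a path with probability zero. In the limit the charges are therefore independent and uniform.

For the rest of this proof we subtract $E_M$ from $H$. For a real profile $f_x$, let $X^a=\sum f_xS_x^a$ and $\chi=\nabla f$. Let $X_\gamma(t)$ be the sum of $\pm f_x$ over the passages of $\gamma$ through time $t$, signed by their direction. Then $X^z(t)=\sum\xi_\gamma X_\gamma(t)$. The transverse correlation is
$$\mathcal C(t)=\langle X^x\Psi,e^{-tH}X^x\Psi\rangle=\mathbb E_k\sum_\gamma w_\gamma X_\gamma(0)X_\gamma(t),\tag{11}$$
with $w_\gamma=\operatorname{tr}(S^x)^2/3=2/3$ for loops and $w_\gamma=\langle e_+,(S^x)^2e_+\rangle=1/2$ for lines.

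To obtain (11), place $\Psi$ at times $-T$ and $t+T$ and let $T\to\infty$. Each outer strip is then crossed by exactly $M$ strands of charge $+1$. A strand returning to its starting side would use both insertions, and would force a second strand to return on the other side. Hence all $M$ strands go through, and only terms with both insertions on one line or loop survive. In particular $\mathcal C$ is bounded, so $X^x\Psi$ has no component of negative energy.

Let $\sigma_f^a(d\omega)$ be $\omega$ times the spectral measure of $X^a\Psi$. Its mass is $\frac12\langle[X^a,[H,X^a]]\rangle\le C\|\chi\|^2$. The derivative of its cosine transform is a commutator of two currents $[H,X^a]$ at different real times. The Lieb–Robinson bound [14] then gives
$$\int\cos(t\omega)\,d\sigma_f^a=\sum_{b,b'}\chi_b\chi_{b'}\kappa^a_t(b-b'),\qquad|\kappa_t^a(x)|\le C(1+|t|)e^{v|t|-|x|},\tag{12}$$
with $\kappa^a_t$ even. We pass to a subsequence on which these kernels converge.

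By Lévy's theorem, $\sum_x\kappa_t^z(x)$ is the cosine transform of a finite measure $\sigma$ on $[0,\infty)$. Its atom $D=\sigma(\{0\})$ is the Drude weight. Lines disappear in the limit, so by (11) the $x$ and $z$ correlations agree for every finitely supported $f$. Hence $\kappa^x$ defines the same $\sigma$.

The Fourier transform of $\kappa_t^z$ is bounded uniformly in $t$. Truncating at $|x|\le C(1+|t|)$ and using Bernstein's inequality bounds its second derivative by $C(1+|t|)^2$. Now take $f_x=f(x/\ell)$ for a fixed smooth $f\ne0$ supported in $(-1,1)$, so that $\|\chi\|^2\asymp1/\ell$. Put $\sigma_\ell=\sigma_f^z/\|\chi\|^2$. A Gaussian average over $t$ gives
$$\Big|\int e^{-\omega^2/2a^2}d(\sigma_\ell-\sigma)\Big|\le\frac C{(a\ell)^2},\qquad a\le1.\tag{13}$$
Subtracting two such Gaussians, for $2a\le\varepsilon\le1$, we find
$$\sigma_\ell([a,\varepsilon])\le C\,[\eta(\varepsilon)+(a\ell)^{-2}],\qquad\eta(\varepsilon)=\int_{\omega>0}e^{-\omega^2/2\varepsilon^2}d\sigma.\tag{14}$$
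Here $\eta(\varepsilon)\to0$ as $\varepsilon\to0$.

**Lemma 3.** $D=0$.

The idea is as follows. If $D>0$, then $X=X^z$ diffuses for times much shorter than $\ell$, and the variance of its increments cannot depend on the past. But the past reveals whether the loops carrying those increments are charged or neutral.

*Proof.* Assume $D>0$. Put $R=3r$ and $\ell=KR$, where $K$ is a large power of 3, and let $\Delta=X(R)-X(0)$. We send $k\to\infty$ and then $r\to\infty$ at fixed $K$.

In the sector $M$ we have $\operatorname{Re}H(a\chi)\ge-Ca^2\|\chi\|^2$ for $|a|\le c\ell$. This bounds exponential moments. Together with (13), it gives
$$\|X(t)-X(0)\|_4^2\le Ct/\ell,\qquad\|X(t)-X(0)\|_2^2\ge ct/\ell,\tag{15}$$
the first for $t\ge1$ and the second for $1\le t\le c\ell$.

Call the time interval $[jR,(j+1)R]$ row $j$. Its *marks* are the strands counted by $N_U$, where $U$ runs over the cells in the middle third of the row that cover $|x|\le2\ell$. Let $N(\gamma)$ count the marks of row $-1$ on $\gamma$. Let $\mathbf 1$ indicate the event $\sum_\gamma N(\gamma)\le n_1K$, with $n_1$ a large constant, and define
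$$G=K^{-1}\,\mathbf 1\sum_\gamma N(\gamma)(3\xi_\gamma^2-2).$$
This variable is bounded and is determined before time zero. Write $\Delta_\gamma=X_\gamma(R)-X_\gamma(0)$. Averaging over charges, and applying (10) to each of the three tilings, we get
$$\mathbb EG^2\le CK^{-\alpha},\qquad\mathbb E[G\Delta^2]=\frac2{3K}\,\mathbb E\Big[\mathbf 1\sum_\gamma N(\gamma)\Delta_\gamma^2\Big].\tag{16}$$

*Lower bound.* Let
$$V(t)=\mathbb E\sum_\gamma(X_\gamma(t)-X_\gamma(0))^2=\tfrac32\|X(t)-X(0)\|_2^2,$$
and consider $n$ consecutive rows. Except on an event of probability $Cn/K$, no strand crosses from $|x|=\ell$ to $|x|=2\ell$ within three consecutive rows around them.

Outside this event, suppose $X_\gamma$ changes across row $j$ and $\gamma$ has no mark in rows $j\pm1$. Then $\gamma$ is confined to those three rows. Such loops contribute at most $2V(4R)$ to $V(nR)$. For the other loops we use the Schwarz inequality and time reversal. Bounding the exceptional event by (15), we obtain
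$$V(nR)\le2V(4R)+2n^2\,\mathbb E\sum_{N(\gamma)\ge1}\Delta_\gamma^2+C(n/K)^{3/2}.$$
By (15), a large fixed $n$ makes the expectation on the right at least $c/K$ for large $K$. Inserting $\mathbf 1$ costs at most $C/(K\sqrt{n_1})$. Hence, for large fixed $n_1$,
$$\mathbb E[G\Delta^2]\ge cK^{-2}.\tag{17}$$

*Short increments.* We claim that, for fixed $\tau$,
$$\sup_{t\ge\sqrt\ell}\ \ell\,\big|\mathbb E[G\,(X(t+\tau)-X(t))^2]\big|\to0.\tag{18}$$

Let $\chi$ now be any function of size $O(1/\ell)$ on $O(\ell)$ bonds. Let $\Delta_\chi$ be the charge transported during $[t,t+\tau]$, weighted by $\chi$. Expand $H(a\chi)=H+a\mathcal J+a^2\mathcal K/2+\cdots$, and put $\Phi_t=e^{-tH}\mathbb E_k[G|\mathbf s_0]\Psi$. Duhamel's formula gives
$$\mathbb E_k[G\Delta_\chi^2]=\int_0^\tau\big\langle\Phi_{t+s},\big(-\mathcal K+2\mathcal J\varphi(H)\mathcal J\big)\Psi\big\rangle\,ds,\qquad\varphi(\omega)=\frac{1-e^{-(\tau-s)\omega}}\omega.$$

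The diamagnetic inequality $H(ia\chi)\ge0$ implies $\pm i\mathcal J\le H/a+Ca\|\chi\|^2$ for all $a>0$. Optimizing over $a$ gives
$$|\langle\phi,\mathcal J\psi\rangle|\le C\|\chi\|\big(\|H^{1/2}\phi\|\,\|\psi\|+\|\phi\|\,\|H^{1/2}\psi\|\big).\tag{19}$$
The spectral measure of $\mathcal J\Psi$ has moments of order $-1$ and $+1$ at most $C\|\chi\|^2$. The first bound follows from (19), and the second is a local double commutator.

Split $\varphi$ with a smooth cutoff equal to one on $[2\varepsilon,1/\varepsilon]$ and supported in $[\varepsilon,2/\varepsilon]$. Since $\|H^{1/2}\Phi_t\|\le Ct^{-1/2}$, (19) bounds the contribution of the remainder by $C_\tau(\varepsilon+t^{-1/2})/\ell$.

The main part of $\varphi(H)\mathcal J\Psi$ equals $\mathcal J'\Psi$, where $\mathcal J'$ is a real-time average of $\mathcal J$ with a Schwartz weight. It raises the energy by at least $\varepsilon$. We may therefore replace $\mathcal J\mathcal J'$ by $[\mathcal J,\mathcal J']$, with error $O(e^{-\varepsilon t})$. By [14], this commutator is a quadratic form in $\chi$ whose operator coefficients decay faster than $|b-b'|^{-3}$.

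Cut $\chi$ into pieces $\chi^{(j)}$ on intervals of $n$ bonds, and compare $\chi$ with $\sum_j\pm\chi^{(j)}$ for independent random signs. Averaging over signs removes commutator terms of total norm at most $C_{\varepsilon,\tau}/(n\ell)$. Up to these errors,
$$\mathbb E[G\Delta_\chi^2]=\sum_j\mathbb E[G\Delta^2_{\chi^{(j)}}].$$
After averaging over charges, the $j$-th term involves only loops joining a fixed $n\times\tau$ box at time $t$ to time zero. Loops are finite, so each term is $o(\ell^{-2})$, uniformly in its position. Sending $\ell\to\infty$, then $n\to\infty$, then $\varepsilon\to0$ proves (18).

*Upper bound.* We use the martingale decomposition of Kipnis and Varadhan [15], working under $P_k$ before taking limits. Write $X=X'+X''$ as functions of $\mathbf s$, where $X''\Psi$ is the spectral part with $\omega>\Lambda/\ell$. Then $\|X''\|_2^2\le C/\Lambda$. Define $b$ by $b\Psi=-\ell HX'\Psi$. Then
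$$\mathcal M_t=X'(t)-X'(0)-\ell^{-1}\int_0^tb\,dt'$$
is a martingale.

By (14), its increment over a step $\tau$ differs from that of $X$ in mean square by at most
$$C(\tau/\ell)\,[\eta(\varepsilon)+\Lambda^{-2}+(\varepsilon\tau)^{-1}+o(1)].$$
Take $\tau$ dividing $R$. Since $G$ is known at time zero, $\mathbb E[G\mathcal M_R^2]$ is the sum of the contributions of the squared increments. By (18) it tends to zero when we send $\ell\to\infty$, $\tau\to\infty$, $\varepsilon\to0$ and $\Lambda\to\infty$, in that order.

Write $\ell^{-1}\int_0^Rb\,dt=B_0+B_1$ with $B_0=b(\mathbf s_0)/K$. Using $\mathbb E[GB_0\mathcal M_R]=0$, we obtain
$$\mathbb E[G\Delta^2]=\mathbb E\big[G\,(2\Delta B_1+B_0^2-B_1^2)\big]+o(1).$$

In the variable $y=\ell\omega$, (14) says that $\sigma_\ell$ gives $[y,\Lambda]$ mass at most $Cy^{-2}+o(1)$. Summing over dyadic intervals,
$$\|b\|_2\le C,\qquad\|B_1\|_2^2\le CK^{-2}\int_{y\le\Lambda}y\min(1,y/K)\,d\sigma_\ell\le CK^{-3}\ln K.$$
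Hölder's inequality, (15) and $\|G\|_4\le CK^{-\alpha/4}$ now control both terms containing $B_1$.

For $B_0$, compare $b$ with $b'=s^{-1}\mathbb E_k[X(s\ell)-X(0)\,|\,\mathbf s_0]$. By (15), $\|b'\|_4^2\le C/s$. The same dyadic sum gives $\|b-b'\|_2^2\le Cs+C/(s^2\Lambda)$. Thus $\mathbb E|G|b^2\le C(\|G\|_2/s+s)$ in the limit. Taking $s=K^{-\alpha/4}$, we arrive at
$$|\mathbb E[G\Delta^2]|\le CK^{-2-\alpha/4}\sqrt{\ln K}.$$
This contradicts (17) for large $K$. ∎

We can now finish the proof of the Proposition. Put $R=\lfloor\epsilon/\mu_k\rfloor$ for a small constant $\epsilon$, and $T=KR$. Take the profile $f_x=g((x-1)/R)+g(x/R)$, with $g$ a smooth bump. Since $[X^x,X^y]=i\sum f_x^2S_x^z$, the uncertainty relation gives $\mathcal C(0)\ge cmR$.

Let $\bar{\mathcal C}=T^{-2}\iint_{[0,T]^2}\mathcal C(|t-t'|)\,dt\,dt'$. By (12), $\sigma_f^x/\|\chi\|^2$ converges weakly to $\sigma$. Therefore
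$$\mathcal C(0)-\bar{\mathcal C}\le\int\min(\omega^{-1},T)\,d\sigma_f^x\le CK\eta(\varepsilon)+o(1),$$
where we used $D=0$. This tends to zero, because $\varepsilon$ is arbitrary.

To bound $\bar{\mathcal C}$, give all loops and lines of $P_k$ new independent uniform charges. Let $\bar X_j$ be the time average of $X^z$ in the $j$-th of $n$ disjoint blocks, of width of order $R$ and duration $T$, filling $[0,\beta]$. By (11), $\bar{\mathcal C}$ is at most the mean of $\bar X_j^2$. The density bound behind (9), together with (5), gives
$$\mathbb E_k\exp\Big(\sum_jh_j\bar X_j\Big)\le9^Le^{\beta eL}\exp\Big(\frac CK\sum_jh_j^2\Big).$$
Integrating over independent Gaussian $h_j$ of variance $K/4C$ bounds the mean of $\exp(cK\sum\bar X_j^2)$ by $9^Le^{\beta eL}2^{n/2}$. Jensen's inequality then yields $\bar{\mathcal C}\le C(K^{-1}+eR^2)$.

Since $eR^2\le\epsilon mR$, for small $\epsilon$ we obtain $\limsup mR\le C/K$ for every $K$. But $mR\ge\delta\epsilon/2$. This contradiction proves the Proposition. ∎

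We now return to coupled chains. Use cells of $w=Kr$ sites and duration $r$ in each chain. Call $U$ *bad* if $N_U\ge1$ or an inter-chain link ends in $U^+$. Every loop meeting a good cell stays in $U^+$.

For a single chain, Lemma 1 and the Proposition make (8) at most $\ln2$. To achieve this, first fix $\kappa$, then take $K$ large, and then $r$ and $L$ large. Hence $\|\mathbf 1_{N_U\ge1}\|_\square\le2e^{-\kappa}$.

In the array, the event that $N_U\ge1$ and no inter-chain link ends in $U^+$ obeys the same bound. Its reflections decouple all chains, and the coupled partition function is at least the decoupled one. The event that an inter-chain link ends in $U^+$ has norm at most $C\sqrt{\lambda wr}$, by Poisson domination. Any $n$ cells include $n/9$ from one tiling. So for every $\zeta>0$ we can choose the cell size and $\lambda_0$ such that
$$P(n\text{ given cells are bad})\le\zeta^n.\tag{20}$$

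All cells met by a large loop are bad, and they form a connected set. With $\zeta$ small, counting connected sets shows that loop diameters have exponential tails, uniformly in $L$. The correlation of two traceless operators vanishes unless they lie on one loop. This proves (a).

For (b), keep these tail bounds and apply (20) again with a much smaller $\zeta$, larger cells and a smaller $\lambda_0$. Call a loop *short* if it lies in one chain and fits in a $3w\times3r$ rectangle. For a point $p=(x+\frac12,t)$ of a chain, let $n(p)$ count the short loops with odd winding around $p$. The tail bounds give $\langle n(p)\rangle\le C$, independently of the second cell size.

As in the parity argument of Aizenman and Nachtergaele [9], the sign
$$\Pi(p)=(-1)^{x+n(p)}$$
is constant along paths of good cells. Crossing a world line changes both $x$ and $n$ by one, while crossing a link changes $n$ by an even number.

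Let $p,p'$ lie in one chain, at time separation at most $L^2$. They are joined by a good path unless a bad cluster surrounds one of them, or a bad cluster of diameter of order $L$ lies between them. By (20) and the Peierls count, $\Pi(p)=\Pi(p')$ except with probability $C\zeta+CL^3e^{-cL}$.

Take $n_0=4w$. The operator (2) has an even number of factors, so each may be replaced by $-e^{i\pi S^a}$, the reflection of $e_a$. Suppose the cells meeting its support are good. A loop winding oddly around an end point $p_\pm$ of the support contributes $1/3$. A loop winding oddly around the center $p$ sees both reflections and contributes $-1/3$. Given the links, $(-1)^xO_{\mathbf r}$ therefore has mean
$$\Pi(p)\,3^{-n(p_-)-n(p)-n(p_+)}.$$
These means multiply for distant supports. By Jensen's inequality, two such operators in one chain have correlation at least $c-C\zeta-o(1)$. Here $c$ is independent of $\zeta$, so the correlation is bounded below by a positive constant.

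Finally, we show that the chains order in register. Fix a small $\delta$. Let $F_{\mathbf r,j}$ be $O_{\mathbf r}$ with each factor averaged separately over the times $[j\delta,(j+1)\delta]$. It differs from $O_{\mathbf r}(j\delta)$ only if a link touches its support, so their mean square difference is at most $Cn_0\delta$. For the chain $y$, put
$$F_y=\sum_x\sum_{0\le j<L^2}(-1)^xF_{(x,y),j}.$$
The preceding paragraph gives $\|F_y\|_2\ge cL^3$.

Cut the torus between adjacent chains $y$ and $y'$. Expand each link across the cut as $\sum_iA_i\otimes A_i$. Both halves are then described by the same real vector $\Xi$ in the bosonic Fock space of these links, and $Z=\|\Xi\|^2$. Inserting $A_i$ next to the cut acts on $\Xi$ as $\lambda^{-1/2}$ times an annihilation operator. So $F_y$ acts as a polynomial $\mathsf F$ in annihilation operators, and
$$Z\langle(F_y-F_{y'})^2\rangle=-\|(\mathsf F-\mathsf F^\dagger)\Xi\|^2+\langle\Xi,[\mathsf F,\mathsf F^\dagger]\Xi\rangle.$$

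Only $O(L^3)$ overlapping pairs of terms contribute to the commutator. After normal ordering, each is $Z$ times an average of bounded insertions. Hence $\|F_y-F_{y'}\|_2\le C_{\lambda,\delta}L^{3/2}$.

Any two chains are at most $dL$ steps apart, so their $F$'s differ by $O(L^{5/2})=o(L^3)$. The average over chains thus still has norm at least $cL^3/2$. Replace $F$ by $O$, taking $\delta$ small. A time average has norm no larger than the equal-time variable, and (b) follows. ∎

The dimerized phase seen in Ref. [2] is thus a true thermodynamic phase at both simulated angles, and on the cubic lattice the inter-chain coupling provably drives it into a spin nematic. Several questions remain open. The proof gives no numerical value for $\lambda_0$ and no gap to singlet excitations. It detects dimerization through (2) rather than through the alternation of bond energies. On the square lattice, the ordered side of the transition at these angles still rests on simulations. Whether the transition is a single one, and whether it is continuous, is not decided here.
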